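\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\III}{I\hspace{-0.1cm}I\hspace{-0.1cm}I}
\newcommand{\Nat}{\tilde{\nabla}}
\newcommand{\Kt}{\tilde{K}}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dr}{\partial}

\newtheorem{prop}{Proposition}[section]
\newtheorem{df}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\title{A short proof of Schlenker's theorem on surfaces\\
with negative extrinsic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J.-M. Schlenker proved an analog of Efimov's theorem in 3-manifolds with
pinched curvature: under explicit curvature inequalities, and with bounds
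on the gradients of the curvatures, they contain no complete immersed
surface of sufficiently negative curvature. We give a short,
self-contained proof, with the same constants and the same regularity. It
combines a maximum principle along one asymptotic curve with an extremal
argument on polygons.

\begin{center}{\bf R\'esum\'e}\end{center}

Nous donnons une preuve courte et autonome, sous les m\^emes hypoth\`eses,
du th\'eor\`eme de J.-M. Schlenker qui transpose celui d'Efimov aux
3-vari\'et\'es \`a courbure pinc\'ee. Elle associe un principe du maximum
le long d'une courbe asymptotique \`a un argument extr\'emal sur des
polygones.
\end{abstract}

\noindent{\bf AMS classifications:} 53C45, 53C42, 53B05.

\medskip

\noindent{\bf Key-words:} isometric immersion, negative curvature,
asymptotic curve, torsion.

\bigskip

By a theorem of Hilbert \cite{Hil}, no smooth immersed surface in $\R^3$ is
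isometric to the hyperbolic plane. Efimov showed that a negative upper
bound on the curvature is all that matters.

\begin{thm}[Efimov \cite{Ef}]\label{efimov}
A complete surface of curvature at most $-1$ cannot be isometrically
immersed in $\R^3$ by a map of class $C^2$.
\end{thm}

The proof, explained in detail in \cite{KM}, works with the Gauss map; see
\cite{Al,GMT} for later developments. Schlenker found versions of this
statement in other ambient spaces \cite{S95,S01}. Our subject is the
following one.

\begin{thm}[Schlenker \cite{S99}]\label{main}
Let $K_1<0$ and $K_1<K_2\leq K_3$ be constants such that
\[
(K_3-K_2)^2<
\begin{cases}
16\,|K_1|\,(K_2-K_1) & \text{if } K_3\geq 0,\\
16\,(K_3-K_1)(K_2-K_1) & \text{if } K_3\leq 0.
\end{cases}
\]
Let $M$ be a complete Riemannian 3-manifold whose sectional curvature $K_M$
takes its values in $[K_2,K_3]$, and $\Si$ a complete Riemannian surface of
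curvature $K\leq K_1$. If $\|\nabla K_M\|$ and $\|\nabla |K|^{-1/2}\|$ are
bounded, then $\Si$ admits no $C^3$ isometric immersion in $M$.
\end{thm}

The metrics are smooth. The bound on $\nabla K_M$ means that the sectional
curvature of a plane, transported in parallel along a unit speed curve, has
uniformly bounded derivative.

\bigskip

We keep the general strategy, which is Efimov's: the third fundamental form
$\III$ has infinite area, and one proves that its area is finite because it
cannot be concave at infinity. We also keep Schlenker's main tool, a
connection compatible with $\III$ whose torsion is bounded. The rest of the
argument in \cite{S99}, which is the only earlier proof we know, has three
stages. A propagation lemma for asymptotic curves excludes concave points
from the metric boundary of $(\Si,\III)$. This boundary is then shown to be
convex. Finally, convex subdomains are constructed, and their possible
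boundaries are examined by deforming convex curves. Two shorter arguments
replace these stages here, and the metric boundary never appears.

The first is local. To show that a family of strictly concave arcs stays in
a compact set, we choose a point by Ekeland's variational principle
\cite{Ek}, in an elementary form. At this point both asymptotic directions
are almost tangent to the arcs. The formula of Hazzidakis \cite{Haz} then
singles out one asymptotic curve, along which two integrations give a
contradiction.

The second is global. We enlarge a polygon by cutting across its concave
corners, in the spirit of Birkhoff's curve shortening \cite{Bi}, and apply
the Gauss--Bonnet formula to an almost optimal polygon. The result is
compared with an isoperimetric constant $h$ modeled on Cheeger's \cite{Ch}.
If $\tau_0$ bounds the torsion, the numerical hypothesis of
theorem~\ref{main} is then used through the inequality
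$h(\tau_0-h)\leq\tau_0^2/4$.

The computations of section~2 and proposition~\ref{jacobi} are essentially
those of \cite[sections 2 and 3]{S99}, and asymptotic quadrilaterals are
also used in \cite[section 4]{S99}. We prove all that we need of them.

\section{Plan of the proof}

Suppose that the immersion exists. Passing to the universal cover, we may
assume that $\Si$ is an oriented plane. Its complete metric is called $I$.
Section~2 extracts from the immersion the following data, which are all
that we use afterwards. They come from the shape operator, after a slight
smoothing, and $U,V$ point in the asymptotic directions.

\begin{lemma}\label{data}
There are on $\Si$ a smooth metric $\III$ of infinite area, a compatible
connection $\Nat$, and two smooth, everywhere independent vector fields
$U,V$ of unit norm for $\III$, with the following properties, for some
positive constants $k_0,K_4,K_5,\tau_0,\tau_1$.
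\begin{enumerate}
\item $|U|_I\leq 1/k_0$ and $|V|_I\leq 1/k_0$.
\item The curvature of $\Nat$ satisfies $K_4\leq\Kt\leq K_5$, its torsion
on a $\III$-orthonormal pair has norm at most $\tau_0$, and
$\tau_0^2<4K_4$.
\item If $\theta\in(0,\pi)$ is the angle between $U$ and $V$ for $\III$,
then
\[
|\Nat_UV|\leq\tau_1\sin\theta,\qquad |\Nat_VU|\leq\tau_1\sin\theta .
\]
Moreover $[U,V]=p_1U+p_2V$ with $|p_1|,|p_2|\leq\tau_1$.
\end{enumerate}
\end{lemma}

These properties survive a change of sign of $U$ or of $V$. So does,
therefore, the next statement, which is proved in section~3.

\begin{lemma}\label{angle}
There is $\ell_0>0$ such that, if $\theta\geq 5\pi/6$ at a point, then
$\theta\geq\pi/3$ all along one at least of the two integral curves of $U$
and of $V$ of length $\ell_0$ which start at this point.
\end{lemma}

Now fix a constant $c>0$, whose value will be chosen in section~6.

\begin{df}
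A {\bf $c$-arc} is a unit speed curve whose velocity $X$ satisfies
$\Nat_XX=c\nu$, where $\nu$ is the unit normal on its right. Given a unit
vector at a point $a$, let $\ga_\phi$ be the maximal $c$-arc which leaves
$a$ in the direction obtained by turning this vector to the right by
$\phi$. The map $\Ga(t,\phi)=\ga_\phi(t)$ is a {\bf fan} with apex $a$.
\end{df}

The metric $\III$ need not be complete, so $c$-arcs may leave every compact
set in finite time. Section~4 provides a length $\delta>0$, depending only
on $c,K_5,\tau_0$, for which the following holds.

\begin{lemma}\label{fan}
Let $0<\Phi\leq2\pi$, let $T:[0,\Phi)\to(0,7\delta]$ be continuous, and let
$\Ga$ be a fan which is defined for $0\leq\phi<\Phi$ and
$0\leq t\leq T(\phi)$. If the endpoints $\ga_\phi(T(\phi))$ remain in a
compact subset of $\Si$, then so do the arcs $\ga_\phi([0,T(\phi)])$.
\end{lemma}

\begin{df}
A {\bf polygon} is a closed disk in $\Si$ whose boundary, oriented with the
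disk on its left, is divided into finitely many $c$-arcs, the edges, with
interior angles in $(0,2\pi)$ at the vertices. A vertex is {\bf convex} if
its angle is less than $\pi$. It is {\bf concave}, with {\bf excess}
$\alpha$, if its angle is $\pi+\alpha>\pi$. Vertices of angle $\pi$ are
allowed.
\end{df}

We write $A$ for the area of a disk and $L$ for its perimeter. In
section~5, lemma~\ref{fan} is used to remove almost all the concavity at
the vertices of a polygon. The outcome is:

\begin{lemma}\label{hull}
Let $\lambda\geq\max(0,\tau_0-c)$ and $F=L-\lambda A$. Suppose that
$F-\zeta L$ is bounded below on polygons for some $\zeta>0$. Then, for
every polygon $\Om_0$ and every $\eps>0$, there is a polygon
$\Om\supset\Om_0$ with
\[
F(\Om)\leq F(\Om_0)+\eps,\qquad K_4A(\Om)\leq 4\pi+cL(\Om).
\]
\end{lemma}

A suitable choice of $c$ and $\lambda$ gives, in section~6:

\begin{lemma}\label{area}
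The area of $(\Si,\III)$ is at most $4\pi/K_4$.
\end{lemma}

This contradicts lemma~\ref{data}, and proves theorem~\ref{main}.

\bigskip

\noindent{\bf Conventions:} norms, angles, lengths and areas refer to
$\III$ unless they carry the index $I$.

\section{The third fundamental form and its connection}

We prove lemma~\ref{data}. Let $\nabla$ be the Levi-Civita connection of
$I$, let $N$ be a unit normal, and let $B$ be the shape operator, which is
symmetric and of class $C^1$. Call $K_T$ the sectional curvature of $M$ on
the tangent plane of $\Si$. The Gauss equation reads $\det B=-k^2$, where
$k=\sqrt{K_T-K}$.

\begin{prop}\label{bounds}
There are positive constants, with $\tau_0^2<4K_4$, such that
\begin{equation}\label{hyp}
\begin{gathered}
k\geq k_0,\qquad K_4\leq -K/k^2\leq K_5,\qquad
|d^\nabla B(e_1,e_2)|_I\leq\tau_0k^2,\\
|d\log k\,(Y)|\leq C_0\,(k|Y|_I+|BY|_I)
\end{gathered}
\end{equation}
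for every $I$-orthonormal pair $(e_1,e_2)$ and every vector $Y$.
\end{prop}

\begin{proof}
Take $k_0^2=K_2-K_1$. Since $-K/k^2=(1+K_T/|K|)^{-1}$, we can take
\[
K_4=\min\Big(1,\frac{|K_1|}{K_3-K_1}\Big),\qquad
K_5=\max\Big(1,\frac{|K_1|}{K_2-K_1}\Big).
\]
In dimension 3 all bivectors are decomposable, so the curvature operator
$\mathcal R$ of $M$ satisfies $(\mathcal R-K_2)(K_3-\mathcal R)\geq0$.
Together with the Codazzi equation
$d^\nabla B(e_1,e_2)=\pm R(e_1,e_2)N$, this gives
\[
|d^\nabla B(e_1,e_2)|_I^2=|\mathcal R(e_1\wedge e_2)|^2-K_T^2
\leq(K_3-K_T)(K_T-K_2).
\]
The nonnegative numbers $(K_3-K_T)(K_2-K_1)$ and $(K_T-K_2)(K_3-K_1)$ have
sum $(K_3-K_2)(K_T-K_1)\leq(K_3-K_2)k^2$. Bounding their product by a
quarter of the square of their sum, we get the third inequality as soon as
\[
\tau_0^2\geq\frac{(K_3-K_2)^2}{4(K_2-K_1)(K_3-K_1)}.
\]
The hypothesis on $K_1,K_2,K_3$ says exactly that the right side is less
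than $4K_4$.

Finally, $|dK|_I\leq C|K|^{3/2}\leq CK_5^{3/2}k^3$. The tangent plane
rotates at speed $|BY|_I$ in the direction $Y$, so
$|dK_T(Y)|\leq C(|Y|_I+|BY|_I)$. Dividing by $2k^2$ and using $k\geq k_0$
gives the last inequality.
\end{proof}

Relax the constants slightly, keeping $\tau_0^2<4K_4$. Then (\ref{hyp})
holds for all symmetric fields close to $B$ in the strong $C^1$ topology,
with $k$ defined by $\det B=-k^2$. Smooth maps are dense in this topology
\cite[chapter 2, theorem 2.6]{Hi}. We shall only use (\ref{hyp}), so we may
assume that $B$ is smooth.

\begin{proof}[Proof of lemma \ref{data}]
Following \cite{S99}, set
\[
\III(X,Y)=I(BX,BY),\qquad \Nat_XY=B^{-1}\nabla_X(BY).
\]
The area element of $\III$ is $k^2dA_I$. Its total mass is infinite,
because $(\Si,I)$ is complete, simply connected and negatively curved. The
map $B^{-1}$ sends an $I$-orthonormal frame to a $\III$-orthonormal frame
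with the same connection form. Hence $\Nat$ is compatible with $\III$, and
$\Kt=K/\det B$. The torsion is $B^{-1}d^\nabla B$, whose norm on a
$\III$-orthonormal pair is $|d^\nabla B(e_1,e_2)|_I/k^2$. This proves (2).

Let $J$ be the rotation by $\pi/2$ for $I$. The operator $JB$ has trace $0$
and determinant $-k^2$. So there are $I$-unit fields $u,v$ with $Bu=kJu$
and $Bv=-kJv$. The fields $U=u/k$ and $V=v/k$ have unit norm for $\III$ and
satisfy (1), and $|u\wedge v|_I=\sin\theta$.

Put $\kappa=\log k$ and $Z=J\,d^\nabla B(U,V)$. By (\ref{hyp}),
$|U\kappa|,|V\kappa|\leq 2C_0$ and $|Z|_I\leq\tau_0\sin\theta$. Write
$[U,V]=p_1U+p_2V$. The vanishing of the torsion of $\nabla$, and the
definition of $d^\nabla B$, give respectively
\begin{align*}
p_1u+p_2v&=\nabla_Uv-\nabla_Vu-(U\kappa)v+(V\kappa)u,\\
p_1u-p_2v&=-\nabla_Uv-\nabla_Vu+Z.
\end{align*}
Therefore
\begin{align*}
2\nabla_Uv&=(U\kappa+2p_2)v-(V\kappa)u+Z,\\
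2\nabla_Vu&=(V\kappa-2p_1)u-(U\kappa)v+Z.
\end{align*}
The left side of the first equation is orthogonal to $v$. The component
along $v$ thus bounds $p_2$, and the component along $Jv$ gives
$2|\nabla_Uv|_I\leq(2C_0+\tau_0)\sin\theta$. The second equation is treated
in the same way. Since $|\Nat_UV|=|\nabla_Uv|_I$ and
$|\Nat_VU|=|\nabla_Vu|_I$, point (3) follows.
\end{proof}

\section{Asymptotic quadrilaterals}

\begin{proof}[Proof of lemma \ref{angle}]
The fields $U,V$ are bounded for the complete metric $I$, so their flows
are complete. Let $P_0$ be the given point, and let $f(s,r)$ be obtained
from $P_0$ by following $U$ for time $s$, then $V$ for time $r$. Then
$\dr_rf=V$ and $\dr_sf=g_1U+g_2V$, where $(g_1,g_2)=(1,0)$ for $r=0$, and
\[
\dr_rg_1=p_1g_1,\qquad \dr_rg_2=p_2g_1 .
\]
If $\ell_0$ is small, then $1/2\leq g_1\leq2$ and $|g_2|\leq1/4$ on the
rectangle $[0,\ell_0]\times[0,2\ell_0]$. So $f$ is an immersion there, and
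we work in the rectangle. The integral curves of $V$ are vertical. Those of
$U$ are graphs of slope at most $1/2$, and one of them is $\{r=0\}$.

Suppose that $\theta<\pi/3$ at two points $P_1=(s_1,0)$ and $P_2=(0,r_2)$,
with $0<s_1,r_2\leq\ell_0$. The integral curve of $U$ from $P_2$ stays in
the rectangle until it meets $\{s=s_1\}$, at a point $P_3$. We obtain a
quadrilateral $P_0P_1P_3P_2$, with sides of length at most $2\ell_0$ and
with area at most $4\ell_0^2$.

Let $\omega_U,\omega_V$ be the connection forms of the orthonormal frames
with first vectors $U$ and $V$, oriented like $(U,V)$. Then
$\omega_V-\omega_U=d\theta$ and $d\omega_U=-\Kt\,dA$. By
lemma~\ref{data}, $|\omega_U(V)|\leq\tau_1$ and
$|\omega_U(U)+U\theta|\leq\tau_1$. The Stokes formula for $\omega_U$ gives
the following form of the formula of Hazzidakis:
\[
|\theta(P_0)-\theta(P_1)-\theta(P_2)+\theta(P_3)|
\leq 8\tau_1\ell_0+4K_5\ell_0^2 .
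\]
The left side exceeds $5\pi/6-2\pi/3=\pi/6$, which is impossible for small
$\ell_0$.
\end{proof}

\section{Fans do not escape}

For a fan $\Ga$, let $X=\dr_t\Ga$, let $\nu$ be its right normal, and write
\[
\dr_\phi\Ga=xX+y\nu,\qquad \Nat X=(c\,dt+z\,d\phi)\,\nu .
\]

\begin{prop}\label{jacobi}
There is $\delta>0$, depending only on $c,K_5,\tau_0$, such that, wherever
the fan is defined and $0<t\leq7\delta$,
\[
t/2\leq y\leq 2t,\qquad |x|\leq y,\qquad |z|\leq2,\qquad
x\geq(c-\tau_0)\int_0^ty\,dt .
\]
\end{prop}

\begin{proof}
Let $\tau_XX+\tau_\nu\nu$ be the torsion on the pair $(X,\nu)$. The
definitions of the torsion and of the curvature, applied to
$(\dr_t,\dr_\phi)$, read
\[
\dr_tx=(c+\tau_X)y,\qquad \dr_ty=z-cx+\tau_\nu y,\qquad \dr_tz=-\Kt y .
\]
The coefficients are bounded and $(x,y,z)=(0,0,1)$ at $t=0$. Hence $x$,
$y-t$ and $z-1$ are $O(t^2)$, which gives the first three estimates. The
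last one follows from the first equation.
\end{proof}

\begin{proof}[Proof of lemma \ref{fan}]
Choose $t_0>0$ so small that the closed ball of radius $t_0$ around the
apex is compact, and let
\[
Q=\{(t,\phi)\;:\;0\leq\phi<\Phi,\ t_0\leq t\leq T(\phi)\}.
\]
Call $\dr Q$ the part of $Q$ where $\phi=0$, $t=t_0$ or $t=T(\phi)$. Its
image lies in a compact set $D$. As $I$ is complete, it suffices to show
that $\Ga(Q)$ is within bounded $I$-distance of $D$.

On $Q$ we have $t_0/2\leq y\leq14\delta$. So $\Ga$ is an immersion, and we
pull everything back to $Q$. Put $w=\Phi-\phi>0$, and measure angles from
$X$ towards $-\nu$. If $Y$ is a unit vector of angle $\psi$, then
$d\phi(Y)=-\sin\psi/y$ and $dt(Y)=\cos\psi+x\sin\psi/y$. Hence, for any
unit field $Y'$ of angle $\chi$,
\begin{equation}\label{frame}
dw(Y)=\frac{\sin\psi}{y},\qquad
|d\chi(Y)-c\cos\psi|\leq|\Nat_YY'|+C|\sin\psi| .
\end{equation}
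We shall use two small numbers $0<\eta<\eps$, with $\eps$ chosen first. The
letter $C$ denotes constants independent of $\eps$, of $\eta$ and of the
point $q_0$ below.

\medskip

\noindent{\bf 1. Choice of a point.}
Let $q_0\in Q$, and write $\rho(q,q')=d_I(\Ga(q),\Ga(q'))$. The function
$\sqrt w-\eta\rho(q_0,\cdot)$ attains its maximum on $Q$, since only the
compact set $\{w\geq w(q_0)\}$ matters. Let $q$ be a maximum point and
$m=\sqrt{w(q)}$, so that $0<m<3$. Then
\[
\rho(q_0,q)\leq 3/\eta,\qquad \sqrt w\leq m+\eta\rho(q,\cdot)\quad
\text{on }Q.
\]
We claim that $d_I(\Ga(q),D)\leq1$. This will prove the lemma, because
$\Ga(q_0)$ is then within $I$-distance $3/\eta+1$ of $D$.

Suppose that the claim fails, and put $\ell=\eps m$. For small $\eps$ we
have $\ell\leq\min(\ell_0,k_0,1)$. Follow an integral curve of $\pm U$ or
$\pm V$ from $q$, for a time $s\leq\ell$. By lemma~\ref{data},
$\rho(q,\cdot)\leq s/k_0\leq1$ along it. So it does not meet $\dr Q$ and,
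as long as it remains in $Q$,
\begin{equation}\label{upper}
w(s)\leq m^2+C\eta ms .
\end{equation}

\medskip

\noindent{\bf 2. Choice of a curve.}
Differentiate (\ref{upper}) at $s=0$ in the four directions. By
(\ref{frame}), the lines spanned by $U$ and $V$ at $q$ both make an angle
at most $C\eta m$ with $X$. After changing the signs and the names of $U$
and $V$, the angle $\psi$ of $U$ and the angle $\chi$ of $-V$ satisfy
\[
-C\eta m\leq\chi<\psi\leq C\eta m\quad\text{at }q .
\]
Thus $\theta=\pi-(\psi-\chi)\geq5\pi/6$ at $q$. By lemma~\ref{angle},
$\theta\geq\pi/3$ up to time $\ell$ along the integral curve of $U$ or
along that of $V$. Measuring angles from $-X$ towards $-\nu$ leaves
(\ref{frame}) unchanged and exchanges the roles of $U$ and $V$. So we may
assume that this is the curve of $U$. Along it, by continuity,
\begin{equation}\label{sector}
\chi<\psi\leq\chi+2\pi/3 .
\end{equation}
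Moreover $|\Nat_UV|\leq\tau_1\sin(\psi-\chi)$, so (\ref{frame}) gives
$|\chi'|\leq C$ and
\begin{equation}\label{ode}
w'=\frac{\sin\psi}{y},\qquad
\chi'\geq c\cos\psi-C|\sin\psi|-C|\chi| .
\end{equation}
In particular $|\chi|\leq C\eps m$. For small $\eps$, (\ref{sector}) then
yields $\sin\psi\geq\sin\chi$, and therefore
$w\geq m^2-C\eps^2m^2\geq m^2/2$. So the curve does remain in $Q$ up to
time $\ell$.

\medskip

\noindent{\bf 3. Two integrations.}
Choose $C_1$ with $C_1/y\geq 2c+C$ on $Q$, where $C$ is the constant in
(\ref{ode}). Where $\psi\geq0$ we have $\psi\leq2\pi/3+C\eps m$, so
$\cos\psi+2\sin\psi\geq1$. Where $\psi<0$ we have
$|\psi|\leq|\chi|\leq C\eps m$. In both cases (\ref{ode}) gives, for small
$\eps$,
\[
\chi'+C_1w'\geq c-C\eps m\geq c/2 .
\]
Integrating, and using (\ref{upper}), we find
$\chi(s)\geq cs/2-C\eta m$. Hence
\[
w'(s)\geq\frac{\sin\chi(s)}{y}\geq\frac sC-C\eta m .
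\]
Integrating again, $w(\ell)\geq m^2+\ell^2/C-C\eta m\ell$. Comparison with
(\ref{upper}) gives $\ell\leq C\eta m$, that is, $\eps\leq C\eta$. This is
false if $\eta$ was chosen small enough, and the claim follows.
\end{proof}

\section{Concave corners}

In this section $\lambda$ and $F$ are as in lemma~\ref{hull}. We begin with
a local observation, which restricts the contacts between $c$-arcs.

\begin{remark}\label{contact}
If two $c$-arcs are tangent with the same direction, they coincide near the
point of contact. If they are tangent with opposite directions, their
accelerations are opposite, so each lies strictly on the left of the other
near that point. Consequently, a $c$-arc which passes through an interior
point of another one either coincides with it locally, orientation
included, or has points immediately on its left.
\end{remark}

\begin{prop}\label{cut}
Let $a,b,e$ be three distinct consecutive vertices of a polygon $\Om$, with
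$b$ concave of excess $\alpha_0$. Suppose that the edges $ab$ and $be$ have
lengths $l\leq4\delta$ and $l'\leq\delta$. Then there is a polygon
$\Om'\supset\Om$ with $F(\Om')\leq F(\Om)$ such that:
\begin{itemize}
\item[(i)] either $\Om'$ has fewer convex vertices than $\Om$;
\item[(ii)] or $\dr\Om'$ is obtained from $\dr\Om$ by replacing these two
edges by a single one, of length at least $l-2l'$.
\end{itemize}
In case (ii) the number of convex vertices does not increase. If moreover
$l=\delta$ and $l'=\delta/4$, then $F(\Om')\leq F(\Om)-\mu\alpha_0^3$,
where $\mu>0$ depends only on $c$ and $\delta$.
\end{prop}

Reversing the orientation of $\Si$ gives the same statement with the roles
of the two edges exchanged.

\begin{proof}
Consider the fan with apex $a$ such that $\ga_0$ extends the edge $ab$. Let
$\beta:[0,l']\to\Si$ be the edge $be$. Say that $\phi>0$ is \emph{good} if,
for some $T=T(\phi)<7\delta$, the arc $\ga_\phi([0,T])$
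\begin{itemize}
\item is simple and meets $\Om$ only at its two ends,
\item leaves $a$ strictly inside the exterior angle of $\Om$, and
\item ends transversally at an interior point $\beta(s)$ of the edge $be$.
\end{itemize}
This is an open condition, and $T$ and $s$ are smooth functions of $\phi$.
Small positive values are good, because $y>0$ and $b$ is concave, and
$(T,s)\to(l,0)$ as $\phi\to0$. Let $(0,\Phi)$ be the maximal interval of
good values starting at $0$; then $\Phi<2\pi$.

For $\phi\in(0,\Phi)$, replace the part of $\dr\Om$ which goes from $a$
through $b$ to $\beta(s)$ by $\ga_\phi([0,T])$. This bounds a polygon
$\Om_\phi$. Since $y>0$, the new edge moves outwards at each point other
than $a$. So the $\Om_\phi$ increase, and the fan is injective on
$\{0<\phi<\Phi,\ 0<t<T(\phi)\}$.

\medskip

\noindent{\bf 1. Variation of $F$.}
Let $\alpha\in(0,\pi)$ be the excess of $\Om_\phi$ at $\beta(s)$, so that
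$\beta'=\cos\alpha\,X+\sin\alpha\,\nu$. Differentiating
$\Ga(T,\phi)=\beta(s)$ gives
\[
y\,d\phi=\sin\alpha\,ds,\qquad dT=\cos\alpha\,ds-x\,d\phi .
\]
So $s$ increases with $\phi$, and $|dT/ds|\leq2$ by
proposition~\ref{jacobi}. In particular $l-2l'\leq T\leq6\delta$. The
perimeter and the area of $\Om_\phi$ satisfy $dL=dT-ds$ and
$dA=\big(\int_0^Ty\,dt\big)d\phi$. Since $x\geq-\lambda\int_0^Ty\,dt$, we
obtain
\begin{equation}\label{dF}
\frac{d}{ds}F(\Om_\phi)\leq-(1-\cos\alpha).
\end{equation}

\medskip

\noindent{\bf 2. The limit arc.}
As $\phi\to\Phi$, $s$ and $T$ have limits $s_*$ and $T_*$, and $T_*>0$
because $\beta(s_*)\neq a$. By lemma~\ref{fan} the arcs remain in a compact
set. So they converge to the $c$-arc $\ga=\ga_\Phi|_{[0,T_*]}$, and
$\dr\Om_\phi$ converges to a closed curve $\mathcal C$. The union $W$ of
the interiors of the $\Om_\phi$ is a bounded component of
$\Si\setminus\mathcal C$, lying on the left of each arc of $\mathcal C$.
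The points immediately on the left of $\ga$ belong to the arcs $\ga_\phi$,
$\phi<\Phi$, so they are outside $\Om$.

Since $\ga$ avoids $W$, remark~\ref{contact} restricts where it can be at
times in $(0,T_*)$. It cannot be at an interior point of an edge of $\Om$,
or at a vertex of angle $\pi$: it would coincide with $\dr\Om$ there, and
the points on its left would be in $\Om$. It cannot be at a concave vertex,
where it would enter the interior of $\Om$. Nor can it be twice at the same
point: the two branches would coincide, and the points on their left would
be covered twice by the fan. Thus the interior of $\ga$ is simple, and
meets $\Om$ at most at convex vertices. In particular $\mathcal C$ is a
finite plane graph.

Let $O$ be the unbounded component of $\Si\setminus\mathcal C$, and
$\Om'=\Si\setminus O$. The boundary of $O$ is a Jordan curve. Indeed, if it
passed twice through a point, a loop through this point and otherwise
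contained in $O$ would disconnect $W$. This curve is made of $c$-arcs with
$W$ on their left, and its corners lie on $\dr\Om$. The angles of $\Om'$
there are at least those of $\Om$, and they are less than $2\pi$ by
remark~\ref{contact}. So $\Om'$ is a polygon, and its convex vertices are
convex vertices of $\Om$. As $\dr\Om'\subset\mathcal C$, $\Om'\supset W$
and $\lambda\geq0$, (\ref{dF}) gives
\begin{equation}\label{gain}
F(\Om')\leq F(\Om)-\int_0^{s_*}(1-\cos\alpha)\,ds .
\end{equation}

\medskip

\noindent{\bf 3. The two cases.}
Suppose that the interior of $\ga$ passes through a convex vertex of $\Om$.
Near this point $\Om'$ contains the whole left side of $\ga$, so the point
is not a convex vertex of $\Om'$. This is case (i).

Otherwise $\ga$ is simple and meets $\Om$ only at its ends. By
remark~\ref{contact}, it does not leave $a$ backwards along the tangent to
the preceding edge. For the same reason, if $s_*<l'$, it is not tangent to
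$be$ at $\beta(s_*)$. Thus $s_*<l'$ would make $\Phi$ good, contrary to its
maximality. So $s_*=l'$, and this is case (ii).

If in this case $l=\delta$ and $l'=\delta/4$, then $T\geq\delta/2$, so
$y\geq\delta/4$ at the endpoints. Along $\beta$, the vector $\beta'$ turns
to the right at rate $c$, and $X$ at rate $c\,dT/ds+z\,d\phi/ds$. Hence
$|d\alpha/ds|\leq\Lambda:=3c+8/\delta$. It follows that
$\alpha\geq\alpha_0/2$ for $s\leq\alpha_0/(2\Lambda)$, a number less than
$l'$. The last assertion now follows from (\ref{gain}).
\end{proof}

\begin{proof}[Proof of lemma \ref{hull}]
We may decrease $\eps$, and we assume $\eps\leq1$. Let $F_*>-\infty$ be the
infimum of $F$ on the polygons containing $\Om_0$. Call an edge
\emph{short} if its length is less than $\delta$. Among the polygons
containing $\Om_0$ with $F\leq F_*+\eps$, keep those with the fewest convex
vertices. Among these, choose $\Om$ so as to minimize
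\[
n=(\text{number of edges})+(\text{number of short edges}).
\]
Since $F-\zeta L$ is bounded below, $L(\Om)\leq L_1$ for some $L_1$
independent of $\eps$. By the choice of $\Om$, case (i) of
proposition~\ref{cut} cannot occur for $\Om$, even after inserting vertices
of angle $\pi$.

We claim that, for small $\eps$, the sum of the excesses of the concave
vertices is at most $2\pi$. This is clear if $\Om$ has at most two
vertices. Otherwise let $b$ be a concave vertex, of excess $\alpha_0$.

Suppose that one of the edges at $b$ is short. If the other has length at
most $4\delta$, proposition~\ref{cut} merges them and decreases $n$. If the
other is longer, insert a vertex on it at distance $3\delta$ from $b$, and
apply the proposition. The number of edges is unchanged and the short edge
disappears. Neither the new edge nor the rest of the long edge is short, so
$n$ decreases again. Both cases contradict the choice of $\Om$.

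So the two edges at $b$ have length at least $\delta$. In particular there
are at most $L_1/\delta$ concave vertices. Insert vertices, if necessary,
at distance $\delta$ before $b$ and $\delta/4$ after $b$.
Proposition~\ref{cut} gives $\mu\alpha_0^3\leq\eps$. The sum of the
excesses is therefore at most $(L_1/\delta)(\eps/\mu)^{1/3}$, which proves
the claim.

The Gauss--Bonnet formula holds for any connection compatible with the
metric: by the Stokes formula, adding a 1-form to the connection changes
the total curvature and the boundary term by opposite amounts. The edges
have geodesic curvature $-c$, so
\[
K_4A(\Om)\leq\int_\Om\Kt\,dA
=2\pi+cL(\Om)+\sum_{\text{vertices}}(\text{angle}-\pi)
\leq4\pi+cL(\Om).\qedhere
\]
\end{proof}

\section{The area is finite}

\begin{proof}[Proof of lemma \ref{area}]
Let $A_1=4\pi/K_4$, and suppose that the area of $\Si$ exceeds $A_1$. Since
$\Si$ is exhausted by disks, we can define
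\[
h=\inf\frac{L}{A-A_1}\in[0,\infty),
\]
the infimum being over the closed disks with piecewise smooth boundary and
area $A>A_1$. Fix $\zeta\in(0,1)$, and take
\[
\lambda=(1-\zeta)h,\qquad c=\max(\tau_0-\lambda,\zeta).
\]
Every polygon satisfies $L\geq h(A-A_1)$, that is, after multiplication by
$1-\zeta$, $F-\zeta L\geq-\lambda A_1$. So lemma~\ref{hull} applies.

Take a disk which almost realizes $h$, round its corners, and inscribe a
chain of sufficiently short $c$-arcs in its boundary. This changes the area
and the perimeter as little as we wish. So we get a polygon $\Om_0$, of
area $A_0>A_1$ and perimeter $L_0$, such that
\[
\eps:=(h+\zeta)(A_0-A_1)-L_0>0 .
\]
Lemma~\ref{hull} provides a polygon of area $A\geq A_0$ and perimeter $L$
with
\[
L\leq L_0+\eps+\lambda(A-A_0)\leq(h+\zeta)(A-A_1),
\qquad K_4(A-A_1)\leq cL .
\]
Hence $K_4\leq c(h+\zeta)$. Letting $\zeta\to0$, we find
\[
K_4\leq h\max(\tau_0-h,0)\leq\tau_0^2/4,
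\]
which contradicts point (2) of lemma~\ref{data}.
\end{proof}

\section{A further statement and some comments}

The ambient manifold appears only in proposition~\ref{bounds}, and its
completeness is not used. What has been proved is the following intrinsic
statement.

\begin{thm}
Let $k_0,K_4,K_5,\tau_0,C_0$ be positive constants with $\tau_0^2<4K_4$. A
complete Riemannian surface carries no $C^1$ field $B$ of symmetric
endomorphisms, with $\det B=-k^2<0$, which satisfies (\ref{hyp}).
\end{thm}

The last inequality in section~6 is an equality when $h=\tau_0/2$. This
agrees with the borderline example of \cite[section 7]{S99}: the hyperbolic
plane, for which $h=1$, with a connection whose torsion has norm $2$ and
whose curvature tends to $1$ at infinity. Examples concerning the constants
in theorem~\ref{main} itself are given in \cite[section 8]{S99}.

The bounds on the gradients of the curvatures serve to obtain point (3) of
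lemma~\ref{data}, and through it lemma~\ref{fan}. Our argument does not
remove them, so it does not give a new proof of theorem~\ref{efimov} in
full.

\end{document}
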